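# Lattices of Reducts, and Closed Permutation Groups with No Maximal Closed Supergroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-order languages on a countable set can be compared through the relations that they define, or through the permutations that preserve them. For reducts of an ω-categorical structure the two comparisons give dual lattices, and these have been computed for many individual structures. Conradie, Durhan, and Sciavicco classified point-interval languages by listing rules of definability and excluding all other rules by truth-preserving relations. We go in the opposite direction: from a prescribed system of rules we build a structure whose reducts obey exactly those rules. It follows that a lattice is the lattice of reducts of an ω-categorical structure if and only if it is algebraic and has countably many compact elements. Every finite lattice arises from a finitely bounded homogeneous structure. We also obtain a closed oligomorphic subgroup of $\mathrm{Sym}(\mathbb N)$ whose closed supergroups form a chain of type $\omega+1$. This answers negatively the question whether every proper closed subgroup of $\mathrm{Sym}(\mathbb N)$ lies in a maximal closed one.

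## 1. Introduction

Deciding which primitives of a theory can be expressed by which others is a recurring task in model theory, temporal reasoning, and constraint satisfaction. In its most complete form it asks for all *reducts* of a structure $\mathcal M$, that is, all structures on the same domain whose relations are definable in $\mathcal M$. Up to interdefinability they form a lattice. If $\mathcal M$ is countable and ω-categorical, this lattice is dual to the lattice of closed permutation groups containing $\mathrm{Aut}(\mathcal M)$. Minimal non-trivial reducts then correspond to *maximal closed* groups, those that are maximal among the proper closed subgroups of the symmetric group.

This paper determines which lattices arise in this way. Our starting point is the following question, which goes back to Macpherson and Neumann [MN90] and appears among the open problems of Bodirsky and Macpherson [BM16]:

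> *Is every proper closed subgroup of $\mathrm{Sym}(\mathbb N)$ contained in a maximal closed subgroup?*

Zorn's lemma does not apply, because a chain of proper closed subgroups can have a dense union. We prove that:

1. the lattices of reducts of ω-categorical structures are exactly the algebraic lattices with countably many compact elements;
2. every finite lattice is the lattice of reducts of a finitely bounded homogeneous structure;
3. the answer to the question is negative, even for the automorphism group of an ω-categorical 3-uniform hypergraph.

**Previous Work and Motivations.** The lattice of reducts is known for the rational order [Cam76], the random graph and the Henson graphs [Tho91], the random hypergraphs [Tho96], the rational order with a constant [JZ08], and the random ordered graph [BPP15], among others. All these lattices are finite, so each of the groups lies in a maximal closed one. Bodor, Cameron, and Szabó [BCS18] found infinitely many reducts of the countable vector space over $\mathbb F_2$ with a constant. Further maximal closed groups were found in [BM16, KS16], and Agarwal and Kompatscher [AK18] obtained continuum many non-isomorphic ones from Henson digraphs.

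Three earlier results are close in spirit to ours.

- Baumgartner, Shelah, and Thomas [BST93] proved it consistent that some proper subgroup of an infinite symmetric group lies in no maximal subgroup. This concerns arbitrary subgroups rather than closed ones.
- Semenov and Soprunov [SS12] listed the reducts of the integers with successor, and none is minimal among the non-trivial ones. That structure is not ω-categorical, and its automorphism group does lie in a maximal closed group, the stabilizer of the partition into even and odd numbers.
- Tůma [Tům89] represented every algebraic lattice as an interval in the subgroup lattice of some group. There the ambient group is part of the construction, whereas for us it must be $\mathrm{Sym}(\mathbb N)$.

To our knowledge, no representation theorem for lattices of reducts was available, even for finite lattices.

Our rule format and terminology follow Conradie, Durhan, and Sciavicco [CDS18]. They describe the expressive power of point and interval relations by rules of the form "the set $S$ defines $r$". They show that no rule is missing by giving, for the sets closed under the rules, truth-preserving relations that break the remaining primitives. We treat the rules as input and construct the structure. The additional difficulty is that a reduct need not be generated by primitives, so every other definable relation must also be controlled.

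Several tools are borrowed. Forbidding irreducible configurations is due to Henson [Hen72]. Defining relations of high arity through configurations of lower arity is the idea of Hrushovski's encoding (see [GJKMP22]). Deleting edges one at a time by means of Ramsey theory comes from Thomas [Tho91], and we use it in the form of canonical functions [BP11]. The new ingredient is a family of forbidden projective planes of distinct prime orders, one for each primitive. It forces every supergroup either to preserve a primitive or to be able to erase it.

**Structure of the paper.** Section 2 fixes the terminology, constructs the structure, and outlines the argument. Section 3 shows that all prescribed definitions hold and that every reduct is generated by primitives. Section 4 shows that no further definitions hold. Section 5 collects the consequences, and Section 6 concludes.

## 2. Basics

### 2.1. Syntax and semantics

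Signatures are relational and countable, and substructures are induced. *Definable* means first-order definable with equality and without parameters. We identify a reduct of $\mathcal M$ with the set of relations definable in it, and write $\mathrm{Red}(\mathcal M)$ for the lattice of reducts under inclusion. A structure is *homogeneous* if every isomorphism between finite substructures extends to an automorphism. It is *finitely bounded* if its signature is finite and its finite substructures are described by finitely many forbidden substructures.

An element $a$ of a complete lattice is *compact* if $a\le\bigvee X$ implies $a\le\bigvee X_0$ for some finite $X_0\subseteq X$. The lattice is *algebraic* if every element is a join of compact ones.

**Definition 2.1.** A *rule system* consists of a finite or infinite initial segment $\Sigma$ of $\{1,2,\dots\}$, whose members are called *symbols*, and a set of *rules* $S\to r$. Here $S\subseteq\Sigma$ is finite and non-empty, and $r\in\Sigma\setminus S$. We require *irredundancy*: there are no rules $S\to r$ and $S'\to r'$ with $S'\cup\{r'\}\subseteq S$.

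A set $I\subseteq\Sigma$ is *rule-closed* if $S\subseteq I$ implies $r\in I$ for every rule $S\to r$. The least rule-closed superset of $S$ is denoted by $\mathrm{cl}(S)$.

**Lemma 2.2.** *Every algebraic lattice $L$ with countably many compact elements is isomorphic to the lattice of rule-closed sets of a rule system. If $L$ is finite, the system can be chosen finite.*

*Proof.* Enumerate the non-zero compact elements and use them as symbols. Take the rules $\{a\}\to b$ for $b<a$, and $\{a,b\}\to a\vee b$ for incomparable $a,b$. A violation of irredundancy would require a premise containing two distinct comparable elements, and there is none. A set $I$ is rule-closed exactly when $I\cup\{0\}$ is an ideal of the join-semilattice of compact elements. An algebraic lattice is isomorphic to the lattice of these ideals [Grä11]. ∎

Fix a rule system from now on. Let $p_r$ be the $r$-th prime, and put $n_r=p_r+1$, so that $3\le n_1<n_2<\cdots$.

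A *$\Sigma$-structure* is a set of vertices together with, for each $r\in\Sigma$, a family of $n_r$-element subsets called *$r$-edges*. We regard this family as a symmetric $n_r$-ary relation. A *copy* of $F$ in $A$ is an injection $F\to A$ that sends $r$-edges to $r$-edges for every $r$. Unlike an embedding, a copy need not preserve non-edges.

A structure $B\cup B'$ is the *free amalgam* of its substructures $B$ and $B'$ over $B\cap B'$ if every edge lies in $B$ or in $B'$. The same definition applies to arbitrary relational structures, with related tuples in place of edges.

### 2.2. (Un)definability and truth-preserving maps

Let $\mathcal M$ be a $\Sigma$-structure on a countably infinite set $\Omega$. For $S\subseteq\Sigma$, let $\mathcal M_S$ be the reduct that retains the $s$-edges for $s\in S$, and put $G_S=\mathrm{Aut}(\mathcal M_S)$. As in [CDS18], we call $S$ *$r$-complete* if the family of $r$-edges is definable in $\mathcal M_S$, and *$r$-incomplete* otherwise.

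The members of $G_S$ are the bijective $S$-truth-preserving relations from $\mathcal M$ to itself. Such a map *breaks* $r$ if it does not preserve the family of $r$-edges. Groups carry the topology of pointwise convergence.

We use two classical theorems. The first is the theorem of Engeler, Ryll-Nardzewski, and Svenonius, with its standard consequences (see [Hod93, BP11]).

**Theorem 2.3.** *A countably infinite structure $\mathcal M$ is ω-categorical if and only if $\mathrm{Aut}(\mathcal M)$ is oligomorphic, that is, has finitely many orbits on $k$-tuples for each $k$. In that case a relation is definable in a reduct $\mathcal N$ if and only if $\mathrm{Aut}(\mathcal N)$ preserves it. Moreover, $\mathcal N\mapsto\mathrm{Aut}(\mathcal N)$ is an anti-isomorphism from $\mathrm{Red}(\mathcal M)$ onto the lattice of closed supergroups of $\mathrm{Aut}(\mathcal M)$.*

The second is the Nešetřil–Rödl theorem [NR77], in the formulation of [EHN21]. An *ordered member* of a class is a member equipped with an arbitrary linear order.

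**Theorem 2.4.** *Let $\mathsf C$ be a class of finite structures in a finite relational signature, closed under isomorphisms, substructures, and free amalgams. For all ordered members $A,B$ of $\mathsf C$ there is an ordered member $B'$ with the following property. Whenever the ordered substructures of $B'$ isomorphic to $A$ are coloured with two colours, the colouring is constant inside some ordered substructure isomorphic to $B$.*

### 2.3. The class $\mathsf{Adm}$

Let $\mathrm{PG}(2,p)$ be the projective plane over the field with $p$ elements. Its lines have $p+1$ points. For prime $p$ it has no proper subplane, since any quadrangle generates the plane over the prime field [HP73].

The *obstructions* are the $\Sigma$-structures in Table 1.

| Obstruction | Vertices | Edges |
|---|---|---|
| $P_r$, for each $r\in\Sigma$ | The points of $\mathrm{PG}(2,p_r)$. | Every line is an $r$-edge. |
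| $D_\rho$, for each rule $\rho=(S\to r)$ | A set $T$ of size $n_r$, called the *head*, and further vertices $y_1,\dots,y_{m-1}$, where $m=\max_{s\in S}n_s$. | $T$ is an $r$-edge. For $s\in S$, put $K_s=\{y_1,\dots,y_{n_s-1}\}$. Then $K_s\cup\{v\}$ is an $s$-edge for every vertex $v\notin K_s$. |

*Table 1. The obstructions.*

Let $D_\rho^-$ be $D_\rho$ with the edge $T$ removed and all vertices kept. Three facts can be read off the table.

- **(O1)** Any two vertices of an obstruction lie in a common edge.
- **(O2)** No edge of an obstruction contains all its vertices.
- **(O3)** Every edge of $D_\rho^-$ contains $y_1$ and $y_2$, and every vertex of $D_\rho^-$ lies in an $s$-edge for each $s\in S$.

**Definition 2.5.** A finite $\Sigma$-structure is *admissible* if it contains no copy of an obstruction. The class of admissible structures is denoted by $\mathsf{Adm}$.

By (O1), a copy of an obstruction in a free amalgam lies in one of the two sides. Hence $\mathsf{Adm}$ is closed under free amalgams. It is also closed under substructures, contains all finite edgeless structures, and has finitely many isomorphism types of each size.

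By Fraïssé's theorem [Hod93] there is a homogeneous structure $\mathcal M$, on a countably infinite set $\Omega$, whose finite substructures are the admissible ones up to isomorphism. It has the *extension property*: if a finite substructure $A$ of $\mathcal M$ is also a substructure of some $B\in\mathsf{Adm}$, then $B$ embeds into $\mathcal M$ over $A$. The group $G=\mathrm{Aut}(\mathcal M)$ is oligomorphic, so $\mathcal M$ is ω-categorical. We identify subsets of $\Omega$ with the substructures they induce.

**Lemma 2.6.** *The following structures are admissible:*

1. *an admissible structure with exactly $n_r$ vertices, after its vertex set is made an $r$-edge;*
2. *$D_\rho^-$, for every rule $\rho$;*
3. *any structure $Q$ on the points of $\mathrm{PG}(2,p_\ell)$ in which every edge lies in a line, every line induces an admissible structure, and some line is not an $\ell$-edge.*

*Proof.* (1) By (O2), no copy of an obstruction can use the new edge.

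(2) Any two edges of $D_\rho^-$ share two vertices, so it contains no copy of a plane. By irredundancy, no $D_{\rho'}$ uses only symbols occurring in $D_\rho^-$.

(3) Suppose that $Q$ contains a copy of $D_\rho$. By (O3), all its vertices lie on the line through the images of $y_1$ and $y_2$. This contradicts the admissibility of that line.

Suppose that $Q$ contains a copy of $P_r$. Since edges lie in lines, $r\le\ell$. If $r=\ell$, counting shows that every line of $Q$ is an $\ell$-edge, which is excluded. So $r<\ell$. Each line of $P_r$ is mapped into a unique line of $Q$.

Assume that two distinct lines $\lambda,\lambda'$ of $P_r$ are mapped into the same line $\mu$. Every point outside $\lambda\cup\lambda'$ lies on a line that meets $\lambda\cup\lambda'$ in two points. Hence the whole copy lies in $\mu$, which is impossible. Therefore distinct lines are mapped into distinct lines, and the copy is a proper subplane of $\mathrm{PG}(2,p_\ell)$. This is impossible as well. ∎

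Two lines share only one point, and edges have at least three vertices. Thus the structures on the lines in (3) can be prescribed independently of one another.

### 2.4. Strategy

For a group $H$ with $G\le H\le\mathrm{Sym}(\Omega)$, let $I(H)$ be the set of symbols that no member of $H$ breaks. We proceed in three steps.

1. We show that $H$ can move every finite set to one whose edges all have their symbols in $I(H)$.
2. We deduce that $I(H)$ is rule-closed, and that $H=G_{I(H)}$ if $H$ is closed.
3. For rule-closed $I$ and $r\notin I$, we find a member of $G_I$ that breaks $r$.

Table 2 summarizes the notation.

| Notation | Meaning |
|---|---|
| $r,s,\ell$ | symbols, of arities $n_r,n_s,n_\ell$ |
| $\mathcal M$, $\Omega$, $G$ | the Fraïssé limit of $\mathsf{Adm}$, its domain, its automorphism group |
| $\mathcal M_S$, $G_S$ | the reduct to $S$, its automorphism group |
| $H$ | a group between $G$ and $\mathrm{Sym}(\Omega)$ |
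| $I(H)$ | the symbols preserved by $H$ |

*Table 2. Notation.*

## 3. Completeness Results in the Class $\mathsf{Adm}$

Throughout this section $G\le H\le\mathrm{Sym}(\Omega)$ and $I=I(H)$. An *image* of a finite set $A\subseteq\Omega$ is a set $hA$ with $h\in H$. We first treat one symbol at a time.

### 3.1. Preserving or erasing one symbol

Fix $\ell\in\Sigma$ and put $n=n_\ell$. An $n$-set that is not an $\ell$-edge is called a *gap*. The *status* of an $n$-set records whether it is an $\ell$-edge or a gap. A structure is *clean* if it has no $r$-edge with $r<\ell$ and $r\notin I$. In this subsection we assume:

$$\text{every finite subset of }\Omega\text{ has a clean image.}\tag{$*$}$$

The *pattern* of an $n$-set is the isomorphism type of the structure formed on it by the $r$-edges with $r<\ell$ and $r\in I$. There are finitely many patterns, and $H$ preserves the pattern of every $n$-set. Since $n_r>n$ for $r>\ell$, a clean $n$-set is determined up to isomorphism by its pattern and its status.

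For a set $\mathcal P$ of patterns, call a structure *$\mathcal P$-reduced* if it is clean and the patterns of all its $\ell$-edges belong to $\mathcal P$. By $(*)$, we can choose $\mathcal P$ minimal under inclusion such that every finite subset of $\Omega$ has a $\mathcal P$-reduced image. We fix this $\mathcal P$ and simply say *reduced*. Reduced admissible structures are closed under substructures and free amalgams.

**Definition 3.1.** An $n$-set $c\subseteq\Omega$ is *persistent* if there is a finite $X$ with $c\subseteq X\subseteq\Omega$ such that, for every $h\in H$, if $hX$ is reduced then $hc$ is an $\ell$-edge.

Persistence is invariant under $H$: if $X$ is a witness for $c$, then $hX$ is a witness for $hc$. We aim to show that every reduced $\ell$-edge is persistent.

Let $c$ be a reduced $\ell$-edge of $\mathcal M$. An *extension* is a reduced admissible structure $X$ having $c$ as a substructure, together with a linear order on $X\setminus c$. Two $n$-sets $t,t'$ in extensions have the same *type* if some order-preserving isomorphism $t\cup c\to t'\cup c$ fixes $c$ pointwise and maps $t$ onto $t'$. There are finitely many types.

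Let $\beta$ assign a status to each type. We say that $\beta$ is *realized on* an extension $X$ if there are an embedding $\iota:X\to\mathcal M$ and an $h\in H$ such that:

- $h\iota X$ is reduced;
- for every $n$-set $t\subseteq X$, the status of $h\iota t$ is the value of $\beta$ at the type of $t$.

**Lemma 3.2.** *If $c$ is not persistent, then some $\beta$ is realized on every extension and assigns the status "gap" to the type of $c$.*

*Proof.* Fix an extension $X$, and consider the extensions that use only symbols occurring in $X$. Encode each of them on its vertices outside $c$, as follows. For each such symbol $s$ and each $c'\subseteq c$ with $|c'|<n_s$, one relation records the sets $e\setminus c$, where $e$ is an $s$-edge with $e\cap c=c'$. The encoded structures form a class to which Theorem 2.4 applies.

Under $t\mapsto t\setminus c$, the $n$-sets of a given type other than that of $c$ correspond to the ordered substructures of a given isomorphism type. Apply Theorem 2.4 once for each such type occurring in $X$. We obtain an extension $X'$ with the following property: for every two-colouring of its $n$-sets, there is an order-preserving embedding of $X$ into $X'$ over $c$ on whose range the colour depends only on the type.

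Embed $X'$ into $\mathcal M$ over $c$. Since $c$ is not persistent, there is $h\in H$ such that $hX'$ is reduced and $hc$ is a gap. Colour each $n$-set $t$ by the status of $ht$. This gives a function $\beta_X$ that is realized on $X$ and assigns "gap" to the type of $c$.

Finally, there are only finitely many candidates for $\beta$. If each failed on some extension, then all would fail on the free amalgam of those extensions over $c$, with the orders concatenated. This contradicts the previous paragraph. ∎

**Lemma 3.3.** *Every reduced $\ell$-edge of $\mathcal M$ is persistent.*

*Proof.* Suppose that $c$ is a counterexample, and take $\beta$ from Lemma 3.2. Call an $n$-set in an extension *changed* if its status differs from the value of $\beta$ at its type. This depends only on the type, and $c$ itself is changed.

A *support* of an $n$-set $t$ in an extension is a set $C$ such that:

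- $t\cap c\subseteq C\subseteq t$;
- $t\cup c$ is the free amalgam of $t$ and $C\cup c$ over $C$;
- every element of $C\setminus c$ precedes every element of $t\setminus C$.

The set $t$ is always a support of itself. Choose a changed set $t$ and a support $C$ of $t$ for which the pair $(|t\cap c|,|C|)$ is lexicographically least.

Let $A$ be any reduced admissible structure having $C$ as a substructure, with a linear order on $A\setminus C$. Rename its vertices so that $A\cap c=C\cap c$. Let $A^*$ be the free amalgam of $A$ and $C\cup c$ over $C$, ordered by placing $A\setminus C$ after $C\setminus c$. Then $A^*$ is an extension. We establish three claims about the $n$-sets $u\subseteq A$, with types computed in $A^*$.

*Claim 1. If $C\not\subseteq u$, then $u$ is not changed.*

We have $u\cap c\subseteq t\cap c$. If the inclusion is strict, the claim follows from the choice of $t$. Otherwise $u$ contains $A\cap c$. Every edge inside $u\cup c$ lies in $A$ or in $C\cup c$, and hence lies in $u$ or in $(u\cap C)\cup c$. Thus $u\cap C$ is a support of $u$ smaller than $C$, and the claim again follows from the choice of $t$ and $C$.

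*Claim 2. If $C\subseteq u$, the type of $u$ is determined by the isomorphism type of $u$ over $C$, including the order on $u\setminus C$.*

Indeed, $u\cup c$ is the free amalgam of $u$ and $C\cup c$ over $C$, and $u\setminus C$ comes last in the order.

*Claim 3. No gap $u\subseteq A$ is changed.*

Suppose that the gap $u$ is changed. By Claim 1, $C\subseteq u$. When $\beta$ is realized on $A^*$, the set $u$ becomes an $\ell$-edge of a reduced set. Patterns are preserved, so the pattern of $u$ belongs to $\mathcal P$.

Identify $u$ with a line of $\mathrm{PG}(2,p_\ell)$. Order the points of the plane so that $C$ comes first and $u\setminus C$ keeps its order. Transfer the structure of $u$ to every other line by the order-preserving bijection. Then make each line that does not contain $C$ an $\ell$-edge. Call the result $Q$.

The line $u$ is still a gap, so $Q$ is admissible by Lemma 2.6(1) and (3). It is clean, and all its $\ell$-edges have the pattern of $u$. Hence $Q$ is reduced, and we can form $Q^*$. Its lines are of two kinds.

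- A line not containing $C$ is an $\ell$-edge, and it is not changed, by Claim 1 applied to $Q$.
- A line containing $C$ has the type of $u$, by Claim 2. To see this for a line other than $u$, note that in this case $|C|\le1$, so the order-preserving bijection fixes $C$.

Realizing $\beta$ on $Q^*$ therefore sends every line to an $\ell$-edge of $\mathcal M$. This gives a copy of $P_\ell$ in $\mathcal M$, a contradiction. Claim 3 is proved.

Applying Claim 3 with $A=t$ shows that $t$ is an $\ell$-edge. Let $\tau\in\mathcal P$ be its pattern.

Now let $A\subseteq\Omega$ be a finite reduced set containing an $\ell$-edge of pattern $\tau$. This edge is isomorphic to $t$. Identify it with $t$, order $A\setminus C$ so as to extend the order of $t\setminus C$, and realize $\beta$ on $A^*$ by $\iota$ and $h$. By homogeneity, the resulting embedding of $A$ into $\mathcal M$ is the restriction of some $g\in G$. Thus $hgA$ is a reduced image of $A$. No gap has become an $\ell$-edge, by Claim 3, whereas $t$ has become a gap. So $hgA$ has fewer $\ell$-edges than $A$.

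By iteration, every finite set has a reduced image with no $\ell$-edge of pattern $\tau$. This contradicts the minimality of $\mathcal P$. ∎

**Lemma 3.4.** *If $\mathcal P\neq\emptyset$, then $\ell\in I$.*

*Proof.* Since $\mathcal P$ is minimal and non-empty, $\mathcal M$ has a reduced $\ell$-edge $e$. Call an $n$-set $t\subseteq\Omega$ *surrounded* if some injection of the points of $\mathrm{PG}(2,p_\ell)$ into $\Omega$ sends one line onto $t$ and every other line onto a persistent set. This property is invariant under $H$. We show that the surrounded sets are exactly the gaps.

First, every gap $t$ is surrounded. Put the structure of $t$ on one line of the plane, and that of $e$ on every other line. The result is admissible by Lemma 2.6(3), so it embeds into $\mathcal M$ over $t$. The other lines become reduced $\ell$-edges, and these are persistent by Lemma 3.3.

Second, no surrounded set is persistent. Otherwise all lines of some plane in $\Omega$ would be persistent. A reduced image of the union of their witnesses would then contain a copy of $P_\ell$.

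By these two facts, every persistent set is an $\ell$-edge. A surrounded $\ell$-edge would therefore give a copy of $P_\ell$ in $\mathcal M$. Hence every surrounded set is a gap.

So $H$ preserves the family of gaps, and with it the family of $\ell$-edges. ∎

### 3.2. Definability in $\mathcal M$

We now drop the assumption $(*)$.

**Lemma 3.5.** *Every finite subset of $\Omega$ has an image containing no $r$-edge with $r\notin I$.*

*Proof.* We show by induction on $\ell\in\Sigma\cup\{0\}$ that every finite set has an image containing no $r$-edge with $r\le\ell$ and $r\notin I$. The case $\ell=0$ is trivial, and the statement for $\ell-1$ is $(*)$. If $\ell\in I$, there is nothing more to prove. If $\ell\notin I$, then $\mathcal P=\emptyset$ by Lemma 3.4, which is the statement for $\ell$.

The lemma follows because, for a given finite set $A$, only finitely many symbols satisfy $n_r\le|A|$. ∎

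**Lemma 3.6.** *The set $I(H)$ is rule-closed.*

*Proof.* Let $\rho=(S\to r)$ be a rule with $S\subseteq I$, and suppose that $r\notin I$. By Lemma 2.6(1), $\mathcal M$ has an $r$-edge $t$ that contains no other edge. By Lemma 3.5, and since $H$ preserves the symbols in $I$, some image $ht$ is edgeless.

The head of $D_\rho^-$ is also edgeless, by (O3). So, by Lemma 2.6(2), we can embed $D_\rho^-$ into $\mathcal M$ with its head on $ht$. Apply $h^{-1}$. The edges with symbols in $S$ are preserved, and the head becomes the $r$-edge $t$. This gives a copy of $D_\rho$ in $\mathcal M$, a contradiction. ∎

**Lemma 3.7.** *If $H$ is closed, then $H=G_{I(H)}$.*

*Proof.* By definition $H\le G_I$. Let $f\in G_I$, and let $A\subseteq\Omega$ be finite. By Lemma 3.5, choose $h_1,h_2\in H$ such that all edges in $h_1A$ and in $h_2fA$ have their symbols in $I$. Then $h_2fh_1^{-1}$ restricts to an isomorphism between these two substructures of $\mathcal M$. It extends to some $g\in G$. Hence $f$ agrees on $A$ with $h_2^{-1}gh_1\in H$. Since $A$ was arbitrary and $H$ is closed, $f\in H$. ∎

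## 4. Incompleteness Results in the Class $\mathsf{Adm}$

It remains to check that the obstructions create no unintended definitions. For this we construct truth-preserving maps.

**Lemma 4.1.** *If $I$ is rule-closed, then $\mathcal M_I$ is homogeneous.*

*Proof.* Let $f:A\to B$ be an isomorphism between finite substructures of $\mathcal M_I$, and let $a\notin A$. By symmetry and back-and-forth, it suffices to extend $f$ to $a$.

Add a new vertex $b$ to the substructure $B$ of $\mathcal M$. For symbols in $I$, give $b$ the edges that correspond under $f$ to those through $a$ in $A\cup\{a\}$. Give $b$ no other edges.

Suppose that $B\cup\{b\}$ contains a copy of an obstruction. The copy must use $b$. If the obstruction is $P_r$, then $b$ lies in an $r$-edge, so $r\in I$. If it is $D_\rho$ with $\rho=(S\to r)$, then $S\subseteq I$ by (O3), and hence $r\in I$. In both cases the obstruction uses only symbols in $I$. The copy can thus be transferred to $A\cup\{a\}$, which is impossible.

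So $B\cup\{b\}$ is admissible and embeds into $\mathcal M$ over $B$. Send $a$ to the image of $b$. ∎

**Lemma 4.2.** *If $I$ is rule-closed and $r\notin I$, then some member of $G_I$ breaks $r$. Thus $I(G_I)=I$.*

*Proof.* Take an $r$-edge that contains no other edge, and an edgeless set of the same size. Any bijection between them is an isomorphism of substructures of $\mathcal M_I$. By Lemma 4.1 it extends to a member of $G_I$. ∎

## 5. Harvest: The Complete Picture for Lattices of Reducts

We can now describe all reducts of $\mathcal M$.

**Theorem 5.1.** *For every rule system, the ω-categorical structure $\mathcal M$ has the following properties:*

1. *a set $S\subseteq\Sigma$ is $r$-complete if and only if $r\in\mathrm{cl}(S)$;*
2. *the map $I\mapsto\mathcal M_I$ is an isomorphism from the lattice of rule-closed sets onto $\mathrm{Red}(\mathcal M)$.*

*Proof.* (1) By Lemma 3.6, $I(G_S)$ is a rule-closed superset of $S$. Since $G_{\mathrm{cl}(S)}\le G_S$, Lemma 4.2 gives $I(G_S)\subseteq\mathrm{cl}(S)$. Hence $I(G_S)=\mathrm{cl}(S)$, and Theorem 2.3 applies.

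(2) By Lemmas 3.6, 3.7, and 4.2, the maps $I\mapsto G_I$ and $H\mapsto I(H)$ are mutually inverse bijections between the rule-closed sets and the closed supergroups of $G$. Both reverse inclusion. Apply Theorem 2.3. ∎

**Theorem 5.2.** *For a lattice $L$, the following are equivalent:*

1. *$L$ is algebraic and has countably many compact elements;*
2. *$L\cong\mathrm{Red}(\mathcal N)$ for some structure $\mathcal N$ with a countable signature;*
3. *$L\cong\mathrm{Red}(\mathcal N)$ for some countably infinite ω-categorical structure $\mathcal N$;*
4. *$L$ is dual to the lattice of closed supergroups of a closed oligomorphic subgroup of $\mathrm{Sym}(\mathbb N)$.*

*Every finite lattice satisfies (3) with a finitely bounded homogeneous $\mathcal N$.*

*Proof.* Lemma 2.2 and Theorem 5.1 give (1)⇒(3), and (3)⇒(2) is trivial.

For (2)⇒(1), definability is a closure operator on the countable set of relations definable in $\mathcal N$. It is finitary, because a formula mentions finitely many relations. Its closed sets therefore form an algebraic lattice, whose compact elements are the countably many finitely generated ones.

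Conditions (3) and (4) are equivalent by Theorem 2.3, since a closed group is the automorphism group of the structure formed by its orbits on tuples.

If $L$ is finite, our construction has finitely many symbols and obstructions, so $\mathcal M$ is finitely bounded. ∎

Table 3 lists some instances of Theorem 5.1.

| Symbols | Rules | Lattice of all reducts |
|---|---|---|
| $1,2,3$ | $\{1,2\}\to3$, $\{1,3\}\to2$, $\{2,3\}\to1$ | the five-element diamond |
| $1,2,3$ | $\{2\}\to1$, $\{1,3\}\to2$ | the pentagon |
| $1,2,\dots$ | $\{r+1\}\to r$ for all $r$ | an ascending ω-chain with a top added |
| $1,2,\dots$ | $\{r\}\to r+1$ for all $r$ | a descending ω-chain with a bottom added |

*Table 3. Some rule systems and their lattices.*

The last row settles the question from the introduction.

**Theorem 5.3.** *There is an ω-categorical 3-uniform hypergraph on $\mathbb N$, with automorphism group $H_1$, such that the closed subgroups of $\mathrm{Sym}(\mathbb N)$ containing $H_1$ are exactly the members of a chain*
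$$H_1<H_2<H_3<\cdots<\mathrm{Sym}(\mathbb N)$$
*of type $\omega+1$. In particular, $H_1$ is a proper closed subgroup contained in no maximal closed subgroup.*

*Proof.* Take the rules $\{r\}\to r+1$ for $r\ge1$, and identify $\Omega$ with $\mathbb N$. The rule-closed sets are $\emptyset$ and the sets $I_r=\{r,r+1,\dots\}$. Put $H_r=G_{I_r}$. By Theorems 5.1 and 2.3, these groups increase strictly, and the only other closed supergroup of $H_1=G$ is $G_\emptyset=\mathrm{Sym}(\mathbb N)$. Since $\mathrm{cl}(\{1\})=\Sigma$, the group $H_1$ is the automorphism group of $\mathcal M_{\{1\}}$, which is a 3-uniform hypergraph. ∎

By Lemma 4.1, $H_r$ is $p_r$-transitive. Counterexamples therefore exist with arbitrarily high degree of transitivity.

## 6. Conclusions

We asked which lattices can describe the relative expressive power of all reducts of a structure. There are two evident restrictions: each definition uses finitely many relations, and there are countably many definitions. These are the only restrictions, even under ω-categoricity. In particular, minimal non-trivial reducts and maximal closed supergroups need not exist. Three related matters lie outside our results.

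- For infinite lattices, the homogeneous structures constructed here have infinite signatures. They therefore have no bearing on the conjecture of Thomas [Tho91] that a homogeneous structure in a finite relational signature has finitely many reducts. Theorem 5.2 does show that every finite lattice occurs in that setting.
- For a closed group that is not oligomorphic, closed supergroups need not correspond to first-order reducts. We have not characterized the lattices that arise there.
- We have not determined which lattices occur under stability or NIP, or whether Theorem 5.3 has an analogue under those assumptions.
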